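\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Infinite Compositions of Noisy Planar Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the percolation game on $\zz^2$, in which a move goes to one of $m$ consecutive sites of the next row, almost surely has no draws, for every $m$ and every positive density of traps or targets. This was open for $m\ge4$. For $m=2$ we prove the same when traps and targets may also lie on edges, where only part of the parameter range was known. Both results follow from a convergence theorem for infinite compositions of i.i.d.\ monotone maps of $\{0,1\}^{\zz}$. The theorem assumes a planarity property and noise of both signs, but neither contraction nor translation invariance.

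The same theorem removes the periodicity hypothesis from Gray's positive rates theorem: every attractive nearest-neighbor spin system on $\zz$ whose rates are bounded away from $0$ and $\infty$ is ergodic. We also determine exactly which decreasing two-state, two-neighbor probabilistic cellular automata are ergodic.
\end{abstract}

\section{Introduction and Main Result}

\subsection{Background}
The subject of this paper is the sequence
\[
F_1,\quad F_1\circ F_2,\quad F_1\circ F_2\circ F_3,\quad\dots
\]
where the $F_i$ are i.i.d.\ random monotone maps of $\{0,1\}^{\zz}$, each built from local rules and a small amount of noise. We show that if the rules are planar, in a sense defined below, then the sequence converges to a constant map however weak the noise is.

Our main motivation is the \emph{percolation game} of Holroyd, Marcovici and Martin \cite{HMM}. Each site of $\zz^2$ is independently a trap with probability $p$, a target with probability $q$, and open otherwise. Two players, who see the whole board, take turns moving a token that starts at the origin. From $(x,y)$ it may be moved to any of
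\[
(x,y+1),\ (x+1,y+1),\ \dots,\ (x+m-1,y+1).
\]
A player who moves onto a trap loses, and one who moves onto a target wins. The game is a \emph{draw} if neither player can force a win. The outcomes in one row are a random function of those in the next, so the question of draws is a question about an infinite composition. The Markov chain that iterates this function is the \emph{hard-core probabilistic cellular automaton} (PCA).

For $m=2$, draws have probability $0$ whenever $p+q>0$ \cite{HMM}. The proof uses a carefully chosen weight function, and Bhasin, Karmakar, Podder and Roy \cite{BKPR1} extended it to $m=3$. Casse, Marcovici and Poutrel \cite{CMP} gave shorter proofs for $m=2,3$ by a random walk method, and record that the question is open for $m\ge4$. (The case $q=0$ is special, because the invariant measure is then explicit.) For $m=2$ one may also put traps and targets on the edges. That game was studied in \cite{BKPR2}, where draws are ruled out in certain regions of the parameter space. Bresler, Guo and Polyanskiy \cite{BGP} treated a related automaton, NAND with noisy inputs, at small noise with the aid of a computer. Each of these proofs rests on a computation particular to the rule.

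The question belongs to the \emph{positive rates problem}, which asks when a noisy one-dimensional system must forget its initial state. Cirel'son \cite{Cirelson} built inhomogeneous systems that do not forget, and G\'acs \cite{Gacs} built homogeneous ones. The problem is still open for two states and two neighbors; see \cite[Chapter 7]{Toom} for discrete time and \cite{GM} for recent progress in continuous time. The classical positive result, and the closest to ours, is due to Gray \cite{Gray82}. He proved that a continuous-time spin system on $\zz$ is ergodic if its rates are nearest-neighbor, attractive or repulsive, strictly positive, and periodic in space. He later outlined an adaptation to the discrete-time majority vote with small noise \cite{Gray87}.

We follow the strategy that Dalthorp \cite[Section 2.2]{Dalthorp} used for random power towers. He shows that infinite compositions of i.i.d.\ non-decreasing maps $f_i$ of an interval $[a,b]$ converge to a constant as soon as
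\begin{equation}\label{eq:split}
P\big(f_0(a)\ge f_1(b)\big)>0,
\end{equation}
and he handles decreasing maps by composing them in pairs. No contraction is needed. Monotonicity traps every orbit between two extreme ones, these meet with positive probability, and independence raises that probability to $1$. Splitting conditions like (\ref{eq:split}) go back to Dubins and Freedman \cite{DF}, and the trapping argument also underlies coupling from the past \cite{PW}.

On $\{0,1\}^{\zz}$, condition (\ref{eq:split}) would require infinitely many coincidences. On a window of $N$ sites, one layer of noise forces the extreme orbits to meet only with a probability exponentially small in $N$. This is too little, since the window that matters grows with the depth of the composition. Our task is therefore to prove a splitting bound that does not depend on the window.

Two ideas in the proof of that bound are Gray's \cite{Gray82,Gray87}: to follow the edges of step configurations, and to use noise at a moment when two opposite edges are close in order to cut off the interval between them from the past. We add a rule for setting aside part of the noise, based on a partial order on the undecided sites. It works for any range, needs noise of only one sign at each step, and can decide several intervals at once. The last feature, together with a counting argument, takes the place of translation invariance.

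\subsection{Notation}
Let $\Omega=\{0,1\}^{\zz}$ with the coordinatewise order, and let $\zero$ and $\one$ be its extreme elements. Intervals are intervals of integers, and $1_A\in\Omega$ is the indicator of $A\subseteq\zz$.

A map $\phi:\Omega\to\Omega$ has \emph{range} $r$ if $\phi(\xi)_x$ is a function of $\xi_{x-r},\dots,\xi_{x+r}$ for each $x$. The function may vary with $x$. Coordinate $x$ of $\phi$ \emph{reads} the site $y$ if changing $\xi_y$ alone can change $\phi(\xi)_x$. We say that $\phi$ is \emph{constant on} $J\subseteq\zz$ if the restriction of $\phi(\xi)$ to $J$ does not depend on $\xi$.

The \emph{splice} $\xi|_c\,\zeta$ is the configuration equal to $\xi$ on $(-\infty,c)$ and to $\zeta$ on $[c,\infty)$. A \emph{planar rule} is a non-decreasing map $\phi$ of finite range with the following property: whenever $\xi\le\zeta$ or $\zeta\le\xi$, and $c\in\zz$, there is $c'\in\zz$ such that
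\[
\phi(\xi|_c\,\zeta)=\phi(\xi)|_{c'}\,\phi(\zeta).
\]

\begin{lemma}\label{lem:examples}
The following are planar rules:
\begin{enumerate}
\item any map $\phi(\xi)_x=g_x(\xi_x,\xi_{x+1})$ with all $g_x$ non-decreasing;
\item any map that replaces one coordinate $\xi_y$ by a non-decreasing function of $(\xi_{y-1},\xi_y,\xi_{y+1})$ and leaves the others alone;
\item any composition of finitely many planar rules, in particular the maps $\phi(\xi)_x=\max_{0\le i<m}\xi_{x+i}$ and $\phi(\xi)_x=\min_{0\le i<m}\xi_{x+i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In item 1 let $u=c-1$. In item 2 let $u=y$ if $y\in\{c-1,c\}$, and $u=c$ otherwise. Then $\phi(\xi|_c\,\zeta)$ agrees with $\phi(\xi)$ to the left of $u$ and with $\phi(\zeta)$ to the right of $u$. Its value at $u$ lies between $\phi(\xi)_u$ and $\phi(\zeta)_u$, so it equals one of them. Closure under composition is immediate, and the two maps in item 3 are iterates of maps from item 1.
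\end{proof}

For $\sigma\in\{0,1\}$ and $S\subseteq\zz$, the \emph{reset} $R^\sigma_S$ sets every coordinate in $S$ to $\sigma$ and leaves the rest unchanged. Resets are planar by item 1. An \emph{$\varepsilon$-set in $U$} contains each site of $U$ independently with probability $\varepsilon$. When $U$ is not mentioned, it is $\zz$.

As in \cite{Dalthorp}, we write $e\star0=1$, $e\star(k+1)=\exp(e\star k)$ and $\log^\star n=\min\{k:e\star k\ge n\}$. A Markov process on $\Omega$ is \emph{ergodic} if its law converges weakly to the same limit from every initial law.

\subsection{The main theorem}
\begin{theorem}\label{th:main}
Let $r\ge1$ and $0<\varepsilon<1$. Let $F_1,F_2,\dots$ be i.i.d.\ random maps of $\Omega$, of one of the following two kinds.
\begin{enumerate}
\item (Discrete time.) $F_1=R^0_{S'}\circ\phi'\circ R^1_S\circ\phi$, where $(\phi,\phi')$ is any random pair of planar rules of range $r$, and $S,S'$ are $\varepsilon$-sets independent of each other and of $(\phi,\phi')$.
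\item (Continuous time, $r=1$.) $F_1$ runs the following dynamics for one unit of time. The sites carry independent Poisson clocks of rate $1$. When the clock at $x$ rings, a new uniform variable $V\in[0,1]$ is drawn, and $\xi_x$ becomes $1$ if $V\le\pi_x(\xi_{x-1},\xi_x,\xi_{x+1})$ and $0$ otherwise. The $\pi_x$ are any non-decreasing functions with values in $[\varepsilon,1-\varepsilon]$.
\end{enumerate}
Then $T_n=F_1\circ\dots\circ F_n$ almost surely converges, coordinate by coordinate, to a constant map. Moreover, there are $C,\lambda>0$ depending only on $r$ and $\varepsilon$ such that
\[
P\big(T_n(\zero)_x\ne T_n(\one)_x\big)\le Ce^{-\lambda\log^\star n}\qquad\text{for all }x\in\zz,\ n\ge1.
\]
\end{theorem}

In the edge version of the game we take $m=2$. In addition to the site labels, each edge is independently a trap with probability $p'$, a target with probability $q'$, and open otherwise. A move along a trap edge loses and a move along a target edge wins, whatever the label of the site it leads to.

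\begin{corollary}[Percolation games]\label{cor:games}
The probability of a draw is $0$ in each of the following games:
\begin{enumerate}
\item the site game, for every $m\ge2$ and all $p,q$ with $p+q>0$;
\item the edge version, for all $p,q,p',q'$ with $p+q+p'+q'>0$.
\end{enumerate}
The associated automata, among them the hard-core PCA of every neighborhood size, are ergodic.
\end{corollary}

The conditions cannot be weakened, since a board with no traps or targets always gives a draw.

A nearest-neighbor spin system flips $\xi_x$ at a rate $c_x(\xi_{x-1},\xi_x,\xi_{x+1})$. It is \emph{attractive} if the rate from $0$ to $1$ is non-decreasing in the two neighbors and the rate from $1$ to $0$ is non-increasing in them. It is \emph{repulsive} if the reverse holds. See \cite{Liggett} for background.

\begin{corollary}[Spin systems]\label{cor:spin}
An attractive or repulsive nearest-neighbor spin system on $\zz$ is ergodic if its rates are bounded away from $0$ and $\infty$, uniformly in $x$. No periodicity is required.
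\end{corollary}

\begin{example}
Delete each edge of the oriented square lattice with probability $p'$, and let a player who cannot move lose. This is the edge version with $p=q=q'=0$. It was shown in \cite{BKPR2} that there are no draws for $p'\ge0.157176$. By Corollary \ref{cor:games} there are none for any $p'>0$.
\end{example}

Noise of both signs is needed in Theorem \ref{th:main}. If $\phi(\xi)_x=\phi'(\xi)_x=\max(\xi_x,\xi_{x+1})$ and $R^1_S$ is omitted, then $T_n(\zero)=\zero$, while $T_n(\one)_x$ is the indicator of an open path of length $2n$ in oriented site percolation. For small $\varepsilon$ its expectation does not tend to $0$.

\section{Proof of Theorem \ref{th:main}}
Most of this section is spent on the following substitute for (\ref{eq:split}). All constants depend only on $r$ and $\varepsilon$.

\begin{proposition}\label{prop:split}
There are $\delta,C_1>0$ such that, for all $x\in\zz$, $N\ge1$ and $n>\exp\exp(C_1N)$,
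\[
P\big(T_n\text{ is constant on }[x-N,x+N]\big)\ge\delta.
\]
\end{proposition}

We first run a \emph{rehearsal} of the dynamics, in which the noise is withheld at certain marked sites. Each site that the rehearsal leaves undecided receives a \emph{type}. We show that a bounded number of the withheld resets suffice to decide all sites of a given type, however many there are. We then show that, at a suitable time, a given window is likely to contain at most three types.

\subsection{A common form for cases 1 and 2}
Put $\eta=\varepsilon/4$, $K=6r$ and $v=2r$. In both cases $F_1$ can be coupled with an $\eta$-set $S_0$ so that $F_1=R^0_{S_0}\circ F_1$. In case 1 we obtain $S_0$ by thinning $S'$. In case 2 we thin the set of sites that ring at least once and have $V>1-\varepsilon$ at their last ring, which is a $(1-e^{-1})\varepsilon$-set.

Now let $H_t=F_t\circ\dots\circ F_1\circ R^0_{S_0}$, where $S_0$ is an $\eta$-set \emph{independent} of the $F_i$. Applying the coupling to $F_{t+1}$, and reversing the order of the first $t$ maps, gives
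\begin{equation}\label{eq:TH}
P(T_n\text{ is constant on }J)\ge P(H_t\text{ is constant on }J)\qquad\text{for }n>t.
\end{equation}

We will write $H_t$ as a succession of \emph{steps} $k=0,1,\dots,n(t)$. Step $k$ is the map
\[
R^{\sigma_k}_{S_k}\circ\phi_k,\qquad \sigma_k=k\bmod 2,
\]
where $\phi_k$ is a planar rule of range $r$ and $S_k$ is a subset of a set $U_k$. We call the collection of all $\phi_k$, $U_k$ and $n(t)$ the \emph{schedule}. Given the schedule, the $S_k$ will be independent, and $S_k$ will be an $\eta$-set in $U_k$. In both cases $\phi_0$ is the identity and $U_0=\zz$.

\emph{Case 1.} An $\varepsilon$-set is the union of an $\eta$-set and an independent $\varepsilon'$-set, where $\varepsilon'=(\varepsilon-\eta)/(1-\eta)\ge\eta$. Split $S$ and $S'$ in this way, and absorb each reset on an $\varepsilon'$-set into the rule applied just before it. Each $F_i$ then consists of two steps, with $U_k=\zz$ and $n(t)=2t$.

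\emph{Case 2.} For the moment, delete all clocks outside a large interval $[-L,L]$. Define $\pi'_x$ by $\pi_x=\eta(1-\eta)+(1-\eta)^2\pi'_x$, so that $\eta\le\pi'_x\le1$. At a ring at $x$, we update with $\pi'_x$ in place of $\pi_x$, then reset $x$ to $1$ with probability $\eta$, and then reset it to $0$ with probability $\eta$. The resulting random Boolean function has the same law as the original one. Indeed, both are indicators of superlevel sets of $\pi_x$, these sets are nested, and both functions have mean $\pi_x$. Thus a ring at $x$ consists of two steps $k$ and $k+1$, with $k$ odd. Here $\phi_k$ is the update at $x$, $\phi_{k+1}$ is the identity, and $U_k=U_{k+1}=\{x\}$.

In both cases information travels at a bounded speed:
\begin{itemize}
\item[(S)] For each $y\in\zz$ and $t\in\nn$ there is a random variable $\rho\ge0$ with $\ee\rho\le vt$, such that any two initial configurations that agree to the right of $y$ continue to agree to the right of $y+\rho$ up to time $t$. The mirror statement also holds.
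\end{itemize}
In case 1 take $\rho=vt$. In case 2, start a marker at $y$ and advance it whenever the clock immediately to its right rings. Its displacement $\rho$ is Poisson with mean $t$. The same $\rho$ works if clocks are deleted or the reset sets are changed.

\subsection{The rehearsal}
Given the schedule, let $S'_k$ and $S''_k$ ($k\ge0$) be independent $\eta$-sets in $U_k$. The rehearsal uses only the schedule and the $S'_k$. It is a sequence of planar rules $G_k$, defined recursively, with $G_0$ the identity.

Suppose $G_k$ has been defined. Let $X^0_k=G_k(\zero)$ and $X^1_k=G_k(\one)$, and let $D_k$ be the set of sites where they differ. The \emph{type} of $x\in D_k$ is the pair of integers
\[
\alpha_k(x)=\max\{a:G_k(1_{[a,\infty)})_x=1\},\qquad
\beta_k(x)=\min\{b:G_k(1_{(-\infty,b]})_x=1\}.
\]
These exist because $G_k$ has finite range. By planarity, for each $a,b$ there are $c,d$ with
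\begin{equation}\label{eq:cuts}
G_k(1_{[a,\infty)})=X^0_k|_c\,X^1_k,\qquad G_k(1_{(-\infty,b]})=X^1_k|_d\,X^0_k.
\end{equation}
It follows that $\alpha_k$ and $\beta_k$ are both non-decreasing on $D_k$. Define
\begin{align*}
Z^1_k(a,b)&=\{x\in D_k:\alpha_k(x)\ge a,\ \beta_k(x)\le b\},\\
Z^0_k(a,b)&=\{x\in D_k:\alpha_k(x)\le a,\ \beta_k(x)\ge b\}.
\end{align*}
The sites of type $(a,b)$ form the intersection of these two sets. One may picture $Z^\sigma_k(a,b)$ as an island of $\sigma$'s lying between the edges of two opposite step configurations.

Call a set \emph{$k$-small} if it is contained in $U_k$ and has at most $K$ elements. The \emph{marked} sites at step $k$ are
\[
M_k=\big\{x\in D_k:\ Z^{\sigma_k}_k\big(\alpha_k(x),\beta_k(x)\big)\text{ is $k$-small}\big\}.
\]
We complete the recursion by leaving out the noise at these sites:
\[
\psi_{k+1}=\phi_{k+1}\circ R^{\sigma_k}_{S'_k\setminus M_k},\qquad G_{k+1}=\psi_{k+1}\circ G_k.
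\]

The marks are chosen to have the following property.

\begin{lemma}\label{lem:marks}
Fix $k,a,b$ and let $\sigma=\sigma_k$. If $Z^\sigma_k(a,b)$ is $k$-small, then it is contained in $M_k$. If it is not $k$-small, then $M_k$ is disjoint from $Z^{1-\sigma}_k(a,b)$.
\end{lemma}
\begin{proof}
The set $Z^\sigma_k(\alpha_k(x),\beta_k(x))$ is contained in $Z^\sigma_k(a,b)$ when $x\in Z^\sigma_k(a,b)$, and it contains $Z^\sigma_k(a,b)$ when $x\in Z^{1-\sigma}_k(a,b)$. Every subset of a $k$-small set is $k$-small.
\end{proof}

The next lemma says that an island sustains itself, with no help from outside, except at moments when it is small.

\begin{lemma}\label{lem:island}
Fix $a,b$ and $\sigma\in\{0,1\}$, and write $Z_k=Z^\sigma_k(a,b)$. For each $j\ge1$, at least one of the following holds.
\begin{enumerate}
\item[(i)] If $X^0_{j-1}\le\zeta\le X^1_{j-1}$ and $\zeta=\sigma$ on $Z_{j-1}$, then $\psi_j(\zeta)=\sigma$ on $Z_j$.
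\item[(ii)] $Z_j$ is $j$-small and $Z_{j+1}$ is $(j+1)$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\sigma=1$. Let $Y_k=G_k(1_{[a,\infty)})$ and $W_k=G_k(1_{(-\infty,b]})$. Then $Z_k$ is the set where both $Y_k$ and $W_k$ differ from $X^0_k$. Let $c,d$ be as in (\ref{eq:cuts}) with $k=j-1$. The configuration $Y_{j-1}$ agrees with $X^0_{j-1}$ on $(-\infty,c)$, and $W_{j-1}$ agrees with $X^0_{j-1}$ on $[d,\infty)$. Therefore
\begin{equation}\label{eq:reads}
\text{if $y\in Z_j$, then coordinate $y$ of $\psi_j$ reads a site $\ge c$ and a site $<d$.}
\end{equation}
For the same reason, (\ref{eq:reads}) holds with $Z_{j+1}$ and $\psi_{j+1}\circ\psi_j$ in place of $Z_j$ and $\psi_j$.

Let $\omega=\min(Y_{j-1},W_{j-1})$. It agrees with $Y_{j-1}$ on $(-\infty,d)$ and with $W_{j-1}$ on $[c,\infty)$, and every $\zeta$ as in (i) satisfies $\zeta\ge\omega$. Suppose (i) fails. Then $\psi_j(\omega)_x=0$ for some $x\in Z_j$, although $Y_j$ and $W_j$ both equal $1$ at $x$. Hence coordinate $x$ of $\psi_j$ reads a site $\ge d$ and a site $<c$. Together with (\ref{eq:reads}), this shows that it reads sites on both sides of each of the two cuts. In particular it reads more than one site, and
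\[
x-r<c\le x+r,\qquad x-r<d\le x+r.
\]

In case 1, (\ref{eq:reads}) places both $Z_j$ and $Z_{j+1}$ inside $[c-2r,d+2r)$, which has fewer than $6r$ sites. This gives (ii).

In case 2, only an updated site can read more than one site, so $j$ is odd and $U_j=U_{j+1}=\{x\}$. A coordinate $y\ne x$ of $\psi_j$ or of $\psi_{j+1}\circ\psi_j$ reads no site other than $y$. By (\ref{eq:reads}), it could belong to $Z_j$ or $Z_{j+1}$ only if $c\le y<d$. That is impossible, since $c,d\in\{x,x+1\}$. So both sets lie in $\{x\}$, and (ii) holds.

For $\sigma=0$, the set $Z_k$ is where both $G_k(1_{(-\infty,b)})$ and $G_k(1_{(a,\infty)})$ differ from $X^1_k$. The same proof applies with $0$ and $1$ exchanged.
\end{proof}

\subsection{A few resets decide a whole type}
Fix $N\ge1$ and let $J=[-N,N]$. Let $\tau_t$ be the number of distinct types that occur in $D_{n(t)}\cap J$.

\begin{lemma}\label{lem:decide}
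For each $t\in\nn$, we have $P(H_t\text{ is constant on }J)\ge\ee\big[\eta^{K\tau_t}\big]$.
\end{lemma}
\begin{proof}
Write $n=n(t)$. We restore the withheld noise by setting
\[
S_k=(S'_k\setminus M_k)\cup(S''_k\cap M_k)\quad\text{for }k<n,\qquad S_n=S''_n.
\]
The set $M_k$ is determined by the schedule and $S'_0,\dots,S'_{k-1}$. So, given the schedule and all $S'_j,S''_j$ with $j<k$, the set $S_k$ is an $\eta$-set in $U_k$. We may therefore build $H_t$ from these sets.

For an arbitrary initial configuration $\xi$, define
\[
\zeta_0=\xi,\qquad \zeta'_k=R^{\sigma_k}_{S''_k\cap M_k}(\zeta_k),\qquad \zeta_{k+1}=\psi_{k+1}(\zeta'_k)\qquad(k<n).
\]
Then $H_t(\xi)=R^{\sigma_n}_{S_n}(\zeta_n)$. Because $M_k\subseteq D_k$, induction shows that $\zeta_k$ and $\zeta'_k$ lie between $X^0_k$ and $X^1_k$. In particular, $H_t$ is constant on the complement of $D_n$.

Let $(a,b)$ be a type occurring in $D_n$, and abbreviate $Z^\sigma_k=Z^\sigma_k(a,b)$. We claim that the rehearsal determines an index $k\le n$ and a $k$-small set $E$ such that
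\begin{equation}\label{eq:claim}
E\subseteq S''_k\quad\Longrightarrow\quad H_t\text{ is constant on }Z^0_n\cap Z^1_n.
\end{equation}
This suffices. The sets $E$ for the types occurring in $J$ have at most $K\tau_t$ elements in total, and given the rehearsal the $S''_k$ are independent $\eta$-sets in the $U_k$.

If $Z^0_n$ or $Z^1_n$ is $n$-small, take $k=n$ and $E=Z^0_n\cap Z^1_n$. Assume from now on that neither is. Call an index $k\in[0,n]$ a \emph{chance} if $Z^{\sigma_k}_k$ is $k$-small. Then $n$ is not a chance. We also have:
\begin{itemize}
\item[($*$)] If alternative (i) of Lemma \ref{lem:island} fails for some $\sigma$ and some $j\in[1,n]$, then $j<n$, and $j$ or $j+1$ is a chance.
\end{itemize}
Indeed, alternative (ii) then holds, which excludes $j=n$, and one of $\sigma_j,\sigma_{j+1}$ equals $\sigma$.

There is at least one chance. Otherwise $Z^0_0=[b,a]$ has more than $K$ elements, so $Z^1_0=[a,b]$ is empty. By ($*$), we could then apply (i) with $\sigma=1$ and $\zeta=X^0_{j-1}$ for $j=1,\dots,n$ in turn. This would give $X^0_n=1$ on $Z^1_n$, which is false because $Z^1_n$ is a nonempty subset of $D_n$.

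Let $k$ be the \emph{last} chance, and put $\sigma=\sigma_k$ and $E=Z^\sigma_k$. Suppose that $E\subseteq S''_k$. By Lemma \ref{lem:marks}, $E\subseteq M_k$, so $\zeta'_k=\sigma$ on $Z^\sigma_k$.

Now let $k<j\le n$, and assume that $\zeta'_{j-1}=\sigma$ on $Z^\sigma_{j-1}$. By ($*$) and the choice of $k$, alternative (i) holds at $j$, so $\zeta_j=\sigma$ on $Z^\sigma_j$. If $j<n$, the same is true of $\zeta'_j$. This is clear when $\sigma_j=\sigma$. When $\sigma_j\ne\sigma$, we use that $j$ is not a chance: by Lemma \ref{lem:marks}, $M_j$ is disjoint from $Z^\sigma_j$.

By induction, $\zeta_n=\sigma$ on $Z^\sigma_n$ for every $\xi$. This proves (\ref{eq:claim}).
\end{proof}

\subsection{A window contains few types}
\begin{lemma}\label{lem:few}
There is a constant $C_1$ with the following property. For every $N\ge1$, and in case 2 for every sufficiently large $L$, there is an integer $t\le\exp\exp(C_1N)$ such that $P(\tau_t\le3)\ge\frac34$.
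\end{lemma}
\begin{proof}
For integer times $t$, let $A_t(a)$ be the set of $x\in D_{n(t)}$ with $\alpha_{n(t)}(x)=a$. Equivalently, it is the set where the images of $1_{[a,\infty)}$ and $1_{[a+1,\infty)}$ under $G_{n(t)}$ differ. Thus $A_0(a)=\{a\}$, and once $A_t(a)$ is empty it stays empty. The \emph{hull} of a nonempty set is the smallest interval containing it, and its \emph{width} is the number of sites in its hull. Since $\alpha_{n(t)}$ is non-decreasing, the hulls of the nonempty sets $A_t(a)$ are disjoint. Define $B_t(b)$ in the same way from $\beta_{n(t)}$. Everything we prove for $A$ also holds for $B$.

If $\alpha_{n(t)}$ and $\beta_{n(t)}$ each take at most two values on $D_{n(t)}\cap J$, then $\tau_t\le3$ by monotonicity. If one of them takes three values there, the level set of the middle value lies inside $J$. So it is enough to find a time $t$ at which, with probability at least $\frac34$, no nonempty $A_t(a)$ or $B_t(b)$ is contained in $J$.

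\emph{Narrow sets die.} There is a constant $\gamma\in(0,\frac12]$ such that, for all $h\ge1$,
\begin{equation}\label{eq:die}
P\big(A_t(a)\ne\emptyset,\ A_{t+1}(a)=\emptyset\big)\ge\gamma^h\,P\big(A_t(a)\text{ is nonempty of width}\le h\big).
\end{equation}
In case 2 we assume here that $|a|\le L$, so that $A_t(a)\subseteq[-L,L]$. To prove (\ref{eq:die}), condition on the rehearsal up to $G_{n(t)}$, and let $I$ be the hull of $A_t(a)$.

In case 1, the set disappears if the $\varepsilon'$-set absorbed in the next rule covers all sites within distance $r$ of $I$. This has probability at least $\eta^{h+2r}$. In case 2, it disappears if, during the next unit of time, the two sites adjacent to $I$ do not ring and each site of $I$ rings exactly once, with $V\le\eta$. This has probability at least $e^{-2}(\eta/e)^h$. Both bounds give (\ref{eq:die}).

\emph{Most sets are narrow.} Set
\[
w=2N+1,\qquad h=\lceil2240\,v\gamma^{-w}\rceil,\qquad s=\lceil h\gamma^{-h}\rceil,\qquad \ell=N+32vs,
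\]
and in case 2 take $L\ge\ell$. Note that $w\le s$, and that $2s\le\exp\exp(C_1N)$ for a suitable $C_1$. Let $Q_t$ be the number of $a\in[-\ell,\ell]$ with $A_t(a)\ne\emptyset$, and let $Q_t(u)$ count those for which the width is at most $u$. Summing (\ref{eq:die}) over $t$ and $a$ gives, for all $u\ge1$ and $t_0\ge0$,
\begin{equation}\label{eq:sum}
\sum_{t\ge t_0}\ee Q_t(u)\le\gamma^{-u}\,\ee Q_{t_0}.
\end{equation}

Let $\Lambda=70vs$. By (S), for $t\le2s$ the sets counted by $Q_t$ lie in an interval whose expected number of sites is at most $2\ell+1+4vs\le\Lambda$. Their hulls are disjoint, so $\ee Q_t\le\ee Q_t(h)+\Lambda/h$. As $Q_t$ is non-increasing and $Q_0\le\Lambda$, we get from (\ref{eq:sum})
\[
s\,\ee Q_s\le\sum_{t=1}^s\ee Q_t\le\gamma^{-h}\Lambda+\frac{s\Lambda}h\le\frac{2s\Lambda}h.
\]
A second use of (\ref{eq:sum}) gives
\[
\sum_{t=s+1}^{2s}\ee Q_t(w)\le\gamma^{-w}\,\frac{2\Lambda}h\le\frac s{16}.
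\]

Adding the same estimate for $B$, we find a time $t\in(s,2s]$ at which, with probability at least $\frac78$, no nonempty $A_t(a)$ or $B_t(b)$ with index in $[-\ell,\ell]$ is contained in $J$. By (S) and Markov's inequality, the probability that some set with index outside $[-\ell,\ell]$ meets $J$ at this time is at most $2\cdot2vs/(\ell-N)=\frac18$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
A translate of the model satisfies the same hypotheses, so we may take $x=0$. Lemmas \ref{lem:decide} and \ref{lem:few} give an integer $t\le\exp\exp(C_1N)$ with
\[
P(H_t\text{ is constant on }J)\ge\delta:=\tfrac34\,\eta^{3K}.
\]
In case 2 this concerns the truncated dynamics, and $t$ may depend on $L$. However, some value of $t$ occurs for infinitely many $L$. Almost surely there are sites on both sides of $J$ whose clocks do not ring up to time $t$, so for large $L$ the truncation does not affect the coordinates in $J$. The bound therefore holds without truncation. Now apply (\ref{eq:TH}).
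\end{proof}

\subsection{From splitting to convergence}
We apply Proposition \ref{prop:split} to disjoint blocks of the composition. Fix $x$, and let
\[
t_i=\lceil e\star(4i)\rceil,\qquad N_i=vt_i^2,\qquad J_i=[x-N_i,x+N_i].
\]
There is a constant $i_0$ such that $t_{i+1}-t_i>\exp\exp(C_1N_i)$ for $i\ge i_0$. Let $\mathcal E_i$ be the event that $F_{t_i+1}\circ\dots\circ F_{t_{i+1}}$ is constant on $J_i$. These events are independent, and $P(\mathcal E_i)\ge\delta$ for $i\ge i_0$.

By (S) and Markov's inequality, coordinate $x$ of $T_{t_i}$ is a function of the sites in $J_i$, except on an event of probability at most $2vt_i/N_i=2/t_i$. If it is such a function and $\mathcal E_i$ occurs, then $T_n$ is constant on $\{x\}$ for every $n\ge t_{i+1}$. Using the indices $j\le i<2j$, we obtain for $j\ge i_0$ and $n\ge t_{2j}$
\[
P\big(T_n(\zero)_x\ne T_n(\one)_x\big)\le(1-\delta)^j+\sum_{i\ge j}\frac2{t_i}\le(1-\delta)^j+4\cdot2^{-j}.
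\]
For large $n$ we may take $j=\lfloor(\log^\star n-1)/8\rfloor$, which gives the bound in the theorem. Small $n$ are covered by enlarging $C$.

Finally, $T_n(\zero)$ is non-decreasing in $n$, $T_n(\one)$ is non-increasing, and every $T_n(\xi)$ lies between them. By the bound, their limits agree almost surely at every site. This proves Theorem \ref{th:main}.\qed

\subsection{Proof of Corollaries}
The compositions $F_n\circ\dots\circ F_1$ and $T_n$ have the same law. So whenever $T_n$ converges almost surely to a constant map, the Markov chain $\xi_n=F_n(\xi_{n-1})$ is ergodic.

The maps that arise from games are decreasing, and as in \cite{Dalthorp} we compose them in pairs. Pairing also turns noise of one sign into noise of both signs. Let $\iota:\Omega\to\Omega$ exchange $0$ and $1$ at every site.

\begin{lemma}\label{lem:decreasing}
Fix $\kappa\in\{0,1\}$. Let $\Gamma_1,\Gamma_2,\dots$ be independent copies of $R^\kappa_S\circ\Delta$, where $\iota\circ\Delta$ is a random planar rule of range $r$ and $S$ is an independent $\varepsilon$-set. Then $\Gamma_1\circ\dots\circ\Gamma_n$ almost surely converges to a constant map.
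\end{lemma}
\begin{proof}
Conjugation by $\iota$ preserves planar rules and exchanges $R^0_S$ with $R^1_S$. So $\Delta\circ\iota$ is planar as well, and we may assume that $\kappa=0$. Then
\[
\Gamma_1\circ\Gamma_2=R^0_{S_1}\circ(\Delta_1\circ\iota)\circ R^1_{S_2}\circ(\iota\circ\Delta_2),
\]
which is of the form in case 1 of Theorem \ref{th:main}. This settles even $n$. A coordinate that is constant for one $n$ keeps its value for all larger $n$, so odd $n$ follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:games}]
Give a site the value $0$ if the player about to move from it wins, and $1$ if that player loses. Accordingly, a trap has value $0$ and a target has value $1$. An open site has value $1$ exactly when every move from it either uses a trap edge, or uses an open edge and ends at a site of value $0$. (In the site game all edges are open.) Let $\Gamma_y$ be the map that computes row $y$ from row $y+1$ by these rules. The $\Gamma_y$ are i.i.d., and the coordinates of each are independent random Boolean functions.

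Under our hypotheses a coordinate is a constant function with positive probability. This happens if the site is a trap or a target, if one of its outgoing edges is a target, or if both are traps. Choose $\kappa\in\{0,1\}$ and $\varepsilon\in(0,1)$ so that each coordinate is the constant $\kappa$ with probability at least $\varepsilon$. Remove mass $\varepsilon$ from this atom and renormalize, and let $\Delta$ have independent coordinates with the resulting law. Then $\Gamma_y$ has the law of $R^\kappa_S\circ\Delta$, with $S$ an independent $\varepsilon$-set.

In the site game, $\iota\circ\Delta$ is the maximum over $m$ consecutive sites, followed by resets. In the edge version, each coordinate of $\iota\circ\Delta$ is a non-decreasing function of $(\xi_x,\xi_{x+1})$. Either way it is planar by Lemma \ref{lem:examples}. Lemma \ref{lem:decreasing} shows that the automaton is ergodic, and that almost surely there is an $n$ for which $\Gamma_1\circ\dots\circ\Gamma_n$ is constant on $[0,m)$.

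For such an $n$, consider the two finite games obtained by filling row $n+1$ with traps or with targets. They give the same values to the sites available at the first move, so they have the same winner. In one of the two games, this player loses every play that is decided by a site of row $n+1$. A winning strategy for that game therefore also wins the original game.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
As in \cite{Gray82}, exchanging $0$ and $1$ at the odd sites turns a repulsive system into an attractive one. After a linear change of time, all rates lie in $[\varepsilon,\frac12]$ for some $\varepsilon>0$. Put $\pi_x=c_x$ when $\xi_x=0$, and $\pi_x=1-c_x$ when $\xi_x=1$. Then $\pi_x$ is non-decreasing in all three variables and takes values in $[\varepsilon,1-\varepsilon]$. The dynamics in case 2 of Theorem \ref{th:main} is now the given spin system. The theorem gives convergence along integer times, uniformly in the initial state, and the Markov property extends it to all times.
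\end{proof}

\section{Elementary Automata}
An \emph{elementary} PCA is given by a function $\theta:\{0,1\}^2\to[0,1]$. One step is the random map $\Gamma$ for which $\Gamma(\xi)_x=1$ exactly when $V_x\le\theta(\xi_x,\xi_{x+1})$, where the $V_x$ are independent and uniform on $[0,1]$. It is not known whether $0<\theta<1$ implies ergodicity \cite{Toom,HMM}. We do not settle this in general. However, Theorem \ref{th:main} applies whenever $\theta$ is monotone in each variable separately, and the two directions need not agree.

\begin{theorem}\label{th:elementary}
\leavevmode
\begin{enumerate}
\item If $\theta$ is non-increasing in both variables, then the PCA is ergodic if and only if $\theta(0,0)<1$ or $\theta(1,1)>0$.
\item If $0<\theta<1$, and in each variable $\theta$ is either non-decreasing or non-increasing, then the PCA is ergodic.
\end{enumerate}
\end{theorem}

The second statement is the discrete-time counterpart of Gray's theorem. The first needs only one of the two kinds of noise.

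\begin{example}
Let each cell compute the NAND of its two inputs, after each input has been flipped independently with probability $\nu\in(0,\frac12]$. Then $\theta$ is non-increasing and $\theta(0,0)=1-\nu^2<1$. So the automaton studied in \cite{BGP} is ergodic at every such noise level.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:elementary}]
In item 1, each coordinate of $\Gamma$ is the constant $0$ with probability $1-\theta(0,0)$ and the constant $1$ with probability $\theta(1,1)$. If either is positive, Lemma \ref{lem:decreasing} applies exactly as in the proof of Corollary \ref{cor:games}. If both vanish, the chain started from $\zero$ alternates between $\zero$ and $\one$.

In item 2, let $s_i=0$ if $\theta$ is non-decreasing in its $i$th variable, and $s_i=1$ otherwise. Let $\iota_t$ exchange $0$ and $1$ at those sites $x$ for which $g(x,t)=s_1t+(s_1+s_2)x$ is odd. Modulo $2$,
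\[
g(x,t+1)+g(x,t)\equiv s_1,\qquad g(x,t+1)+g(x+1,t)\equiv s_2.
\]
Hence each coordinate of $\iota_{t+1}\circ\Gamma\circ\iota_t$ is a non-decreasing function of $(\xi_x,\xi_{x+1})$. The coordinates are independent, and each equals either constant with probability at least $\varepsilon=\min(\min\theta,\,1-\max\theta)$. So, for either choice of $\sigma$, this map has the law of a planar rule followed by $R^\sigma_S$ with $S$ an independent $\varepsilon$-set.

Let $\Gamma'$ be an independent copy of $\Gamma$. Since $\iota_2=\iota_0$,
\[
\iota_0\circ\Gamma'\circ\Gamma\circ\iota_0=(\iota_2\circ\Gamma'\circ\iota_1)\circ(\iota_1\circ\Gamma\circ\iota_0)
\]
falls under case 1 of Theorem \ref{th:main}. Undoing the conjugation, we see that the infinite composition of copies of $\Gamma$ converges to a constant map.
\end{proof}

\section{Open questions}
The rate in Theorem \ref{th:main} is uniform over all planar rules of a given range, but it is extremely slow. Is the true rate exponential? For the games, this asks whether the number of moves needed to force a win has an exponential tail for every $m$. Our proof uses a single chance for each type, and a much better rate would seem to require many.

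Planarity is lost if the set of moves has gaps, as with $\{0,1,3\}$, or if edges are labeled when $m\ge3$. It is also lost for the synchronous majority vote among three neighbors. Can Lemma \ref{lem:island} be adapted to rules under which the cut in a splice spreads over a short random interval?

The mis\`ere game of \cite{HMM}, in which a player with no safe move wins, presents a different obstacle. Its rules are planar, but placing a trap also changes the rule in the adjacent row. The noise is then not independent of the schedule, and we do not know how to withhold it.

\end{document}
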